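\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\R}{\mathbb R}
\newcommand{\hk}{\mathbin{\lrcorner}}

\begin{document}

\title{A short proof that Smith maps are $k$-harmonic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smith immersions and Smith submersions are the maps attaining equality in a pointwise lower bound for the $k$-energy density determined by a calibration. Iliashenko and Karigiannis proved that they are exactly the weakly conformal maps with calibrated image and the weakly horizontally conformal maps with calibrated fibres, respectively, and that they are $k$-harmonic when the calibration is closed.

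We give a simpler, self-contained proof in full generality. The Cauchy--Schwarz and arithmetic--geometric mean inequalities are applied to the columns of $du$ for immersions and to its rows for submersions. This gives at once the lower bound, its equality case, and a system of Cauchy--Riemann type. The exterior derivative of that system is the $k$-harmonic map equation.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}

Some first order equations imply a second order equation for a very visible reason: they say that the Hodge star of a certain $1$-form is a product of closed forms. There are two classical instances.
\begin{enumerate}[(i)]
\item A holomorphic function $u^1 + i u^2$ of one variable satisfies $\star du^1 = du^2$. Applying $d$ shows that $u^1$ is harmonic.
\item An orientation-preserving conformal map between domains in $\R^k$, with dilation $\lambda$, satisfies $\star (\lambda^{k-2} du^1) = du^2 \wedge \cdots \wedge du^k$. Applying $d$ shows that $\Div (\lambda^{k-2} du^1) = 0$.
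\end{enumerate}

We show that the theorem of Iliashenko--Karigiannis~\cite{IK} on \emph{Smith maps} has a proof of the same kind. Let $(L^k, g)$ and $(M^n, h)$ be oriented Riemannian manifolds with $k \leq n$. For a map $u$ between them, in either direction, put $\lambda = |du| / \sqrt{k}$. The theorem has two halves, of which the second is the principal result of~\cite{IK}.
\begin{itemize}
\item If $\alpha \in \Omega^k (M)$ is a calibration, then every $u \colon L \to M$ satisfies $u^* \alpha \leq \lambda^k \vol_L$. The maps attaining equality, called \emph{Smith immersions}, are the weakly conformal maps whose image is calibrated wherever $du \neq 0$. If $d\alpha = 0$, they solve the $k$-harmonic map equation, and for compact $L$ they minimize the $k$-energy in their homotopy class. (Theorems~\ref{thm:imm} and~\ref{thm:imm-harmonic}, Corollary~\ref{cor:imm-energy}.)
\item If $\alpha \in \Omega^{n-k} (M)$ is a calibration, then every $u \colon M \to L$ satisfies $\alpha \wedge u^* \vol_L \leq \lambda^k \vol_M$. The maps attaining equality, called \emph{Smith submersions}, are the weakly horizontally conformal maps whose fibres are calibrated wherever $du \neq 0$. If $d\alpha = 0$, they solve the $k$-harmonic map equation, and for compact $M$ they minimize the $k$-energy in their homotopy class. (Theorems~\ref{thm:sub} and~\ref{thm:sub-harmonic}, Corollary~\ref{cor:sub-energy}.)
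\end{itemize}

For calibrations coming from vector cross products, the first half goes back to Smith~\cite{Smith} and Cheng--Karigiannis--Madnick~\cite{CKM}. Energy bounds of this type originate with Lichnerowicz~\cite{Lich}. Hattori~\cite{Hattori} gives a general framework for them, which includes calibrated fibrations with the Jacobian in place of $\lambda^k$. On noncompact domains, $k$-harmonicity is obtained by tensor computations in~\cite{CKM, IK}. For immersions it is also obtained variationally, in Heikkil\"a--Pankka--Prywes~\cite[Theorem 5.1]{HPP} and Ikonen--Pim~\cite[Lemma 7.1]{IP}; see also Iliashenko~\cite[Section 2.4]{Il}.

Our simplification comes from proving the pointwise inequality differently. In~\cite{IK} it passes through $|\Lambda^k du|$ and Hadamard's inequality. Equality then gives geometric information, which takes further work to convert into an equation that can be differentiated. We instead apply Cauchy--Schwarz in a single slot of the calibration, and \emph{the equality case of Cauchy--Schwarz is already that equation}. For a submersion, if $a_1, \ldots, a_k$ is the pullback of an oriented orthonormal coframe of $L$, it reads
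$$ \star (\lambda^{k-2} a_1) = \pm \, \alpha \wedge a_2 \wedge \cdots \wedge a_k, $$
and similarly for the other $a_i$. Wedging with $a_j$ gives horizontal conformality. Applying $d$ gives $k$-harmonicity, because the coframe can be chosen to be closed at any given point.

The plan of differentiating a first order equation is that of~\cite{CKM, IK}, and our equations are Hodge duals of theirs. The last step, in the situation of (ii), is the Piola identity. This use of it is standard in quasiconformal analysis~\cite{IM, Resh}, and Riemannian versions in equal dimensions appear in~\cite{KMS, KS}. None of the works cited is used in our proofs. Section~\ref{sec:comparison} compares the argument with the earlier ones.

\subsubsection*{Conventions and notation.}

Manifolds are oriented, Riemannian and without boundary. Maps are smooth, except at the end of Section~\ref{sec:extensions}, and need not be surjective. The norm $|du|$ is the Hilbert--Schmidt norm, and $\lambda$ always denotes $|du| / \sqrt{k}$. The open subset of the domain where $du \neq 0$ is written $L^0$ or $M^0$. The Hodge star is fixed by $\eta \wedge \star \xi = \langle \eta, \xi \rangle \vol$, so that $d \star \xi = (\Div \xi) \vol$ for a $1$-form $\xi$. A hat marks an omitted factor.

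As in~\cite{IK}, statements about $k$-harmonicity assume $k \geq 2$, and $\lambda^{k-2} = 1$ when $k = 2$. The inequalities and their equality cases also hold for $k = 1$.

\section{Preliminaries} \label{sec:prelim}

This section contains our only lemma, and the form of the $k$-harmonic map equation that we use.

\subsection{Calibrations}

An alternating form $\phi$ on a Euclidean vector space $W$ is a \emph{calibration} if $|\phi| \leq 1$ on orthonormal tuples. An oriented subspace is \emph{calibrated} if $\phi$ restricts to its volume form. A differential form is a calibration if it is one at each point; it need not be closed. A calibration of degree $k$ satisfies
\begin{equation} \label{eq:product}
|\phi (w_1, \ldots, w_k)| \leq |w_1| \cdots |w_k|,
\end{equation}
since Gram--Schmidt orthogonalization does not change the left side and does not lengthen any $w_i$.

\begin{lemma} \label{lemma:key}
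Let $\phi$ be a calibration of degree $k$ on $W$, let $a_1, \ldots, a_k \in W$, and let $\lambda \geq 0$ satisfy $k \lambda^2 = \sum_i |a_i|^2$. Then $\phi (a_1, \ldots, a_k) \leq \lambda^k$. If $\lambda > 0$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\phi (a_1, \ldots, a_k) = \lambda^k$,
\item $\phi (a_1, \ldots, a_{i-1}, w, a_{i+1}, \ldots, a_k) = \lambda^{k-2} \langle a_i, w \rangle$ for all $i$ and all $w \in W$,
\item the tuple $(a_1 / \lambda, \ldots, a_k / \lambda)$ is orthonormal, and $\phi$ takes the value $1$ on it.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the left side of (ii) as $\langle b_i, w \rangle$. By~\eqref{eq:product} we have $|b_i| \leq \prod_{j \neq i} |a_j|$. The Cauchy--Schwarz and arithmetic--geometric mean inequalities give, for each $i$,
$$ \phi (a_1, \ldots, a_k) = \langle b_i, a_i \rangle \leq |b_i| \, |a_i| \leq |a_1| \cdots |a_k| \leq \lambda^k. $$
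Let $\lambda > 0$. If (i) holds, all three inequalities are equalities. From right to left, they say that every $|a_j|$ equals $\lambda$, that $|b_i| = \lambda^{k-1}$, and that $b_i$ is a positive multiple of $a_i$. Thus $b_i = \lambda^{k-2} a_i$, which is (ii).

Putting $w = a_j$ in (ii) gives $\delta_{ij} \, \phi (a_1, \ldots, a_k) = \lambda^{k-2} \langle a_i, a_j \rangle$. The trace of this identity is (i), and substituting back gives (iii). Finally, (iii) implies (i) by scaling.
\end{proof}

\subsection{$k$-harmonic maps}

The \emph{$k$-tension} of a map $u$ is $\tau_k (u) = \Div (|du|^{k-2} du)$, computed with the Levi-Civita connections of the domain and target. It is defined at every point, since $A \mapsto |A|^{k-2} A$ is $C^1$ for $k \geq 2$. The map is \emph{$k$-harmonic} if $\tau_k (u) = 0$. On a compact domain, the \emph{$k$-energy} is $E_k (u) = \int \lambda^k \vol$.

Let $\theta$ be a $1$-form near $u(x)$ with $\nabla \theta = 0$ at $u(x)$. By the product rule, $\Div (|du|^{k-2} u^* \theta) = \theta (\tau_k (u))$ at $x$. In other words, with $c_k = k^{1 - k/2}$,
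\begin{equation} \label{eq:tension}
c_k \, \theta (\tau_k (u)) \, \vol = d \star (\lambda^{k-2} u^* \theta) \qquad \text{at $x$}.
\end{equation}
Any vector, covector or orthonormal coframe at a point has a local extension of the same kind whose covariant derivative vanishes at that point, by parallel transport along radial geodesics.

\section{Smith immersions} \label{sec:imm}

Here $u \colon (L^k, g) \to (M^n, h)$ is a map and $\alpha \in \Omega^k (M)$ is a calibration. We apply Lemma~\ref{lemma:key} to the \emph{columns} of $du$.

\subsection{The pointwise inequality and the energy inequality}

\begin{thm}[{\cite[Theorem 3.2, Propositions 3.6 and 3.7]{IK}}] \label{thm:imm}
We have $u^* \alpha \leq \lambda^k \vol_L$, with equality wherever $du = 0$. At a point $x \in L^0$, the following are equivalent:
\begin{enumerate}[(i)]
\item $u^* \alpha = \lambda^k \vol_L$,
\item for every $w \in T_{u(x)} M$, with dual covector $w^{\flat}$,
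\begin{equation} \label{eq:CR-imm}
\star (\lambda^{k-2} u^* w^{\flat}) = u^* (w \hk \alpha),
\end{equation}
\item $u^* h = \lambda^2 g$, and the plane $du (T_x L)$, oriented by $du$, is calibrated by $\alpha$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $e_1, \ldots, e_k$ be an oriented orthonormal basis of $T_x L$. Apply Lemma~\ref{lemma:key} to $\phi = \alpha_{u(x)}$ and $a_i = du (e_i)$. The inequality and conditions (i) and (iii) are those of the lemma. So is (ii), because on $(e_1, \ldots, \widehat{e_i}, \ldots, e_k)$ the two sides of~\eqref{eq:CR-imm} take the values
$$ (-1)^{i-1} \lambda^{k-2} \langle a_i, w \rangle \qquad \text{and} \qquad (-1)^{i-1} \alpha (a_1, \ldots, a_{i-1}, w, a_{i+1}, \ldots, a_k), $$
respectively.
\end{proof}

\begin{defn}
The map $u$ is a \textbf{Smith immersion} if $u^* \alpha = \lambda^k \vol_L$ on all of $L$.
\end{defn}

This condition is conformally invariant, since replacing $g$ by $f^2 g$ divides $\lambda$ by $f$ and multiplies $\vol_L$ by $f^k$.

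\begin{cor}[{\cite[Theorem 3.4]{IK}}] \label{cor:imm-energy}
Let $L$ be compact and $d\alpha = 0$. Then $E_k (u) \geq [\alpha] \cdot u_* [L]$, with equality exactly for Smith immersions. These therefore minimize $E_k$ in their homotopy class, and for $k \geq 2$ are critical points of $E_k$.
\end{cor}
\begin{proof}
Integrate the inequality of Theorem~\ref{thm:imm}. The lower bound is a homotopy invariant of $u$.
\end{proof}

\subsection{Smith immersions are $k$-harmonic}

\begin{thm}[{\cite[Theorem 3.9]{IK}}] \label{thm:imm-harmonic}
If $d\alpha = 0$, then every Smith immersion satisfies $\tau_k (u) = 0$.
\end{thm}
\begin{proof}
Equation~\eqref{eq:CR-imm} holds on all of $L$, since both sides vanish where $du = 0$. Fix $x \in L$, and let $V$ be a vector field near $p = u(x)$ with arbitrary value at $p$ and with $\nabla V = 0$ at $p$. Then $\mathcal L_V \alpha = \nabla_V \alpha$ at $p$. By~\eqref{eq:tension}, \eqref{eq:CR-imm} and Cartan's formula, at $x$ we have
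$$ c_k \, h (\tau_k (u), V) \, \vol_L = u^* d (V \hk \alpha) = u^* (\mathcal L_V \alpha) = (\nabla_V \alpha) (a_1, \ldots, a_k) \, \vol_L, $$
where $a_i = du_x (e_i)$ as before. Parallel transport the $a_i$ along a curve through $p$ with velocity $V_p$ at $t = 0$. Their lengths are constant, so Lemma~\ref{lemma:key} gives $\alpha (a_1 (t), \ldots, a_k (t)) \leq \lambda(x)^k$, with equality at $t = 0$. The derivative at $t = 0$, which is $(\nabla_V \alpha) (a_1, \ldots, a_k)$, therefore vanishes.
\end{proof}

\section{Smith submersions} \label{sec:sub}

Here $u \colon (M^n, h) \to (L^k, g)$ is a map and $\alpha \in \Omega^{n-k} (M)$ is a calibration. We apply Lemma~\ref{lemma:key} to the \emph{rows} of $du$. Nothing from Section~\ref{sec:imm} is needed.

\subsection{The pointwise inequality and the energy inequality}

Given a local oriented orthonormal coframe $\theta_1, \ldots, \theta_k$ on $L$, put $a_i = u^* \theta_i$. Then
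$$ u^* \vol_L = a_1 \wedge \cdots \wedge a_k, \qquad \textstyle \sum_i |a_i|^2 = k \lambda^2, \qquad \ker du = \bigcap_i \ker a_i. $$
The map $u$ is \emph{horizontally conformal} at $x \in M^0$ if $\lambda^{-1} du_x$ maps $(\ker du_x)^{\perp}$ isometrically onto $T_{u(x)} L$. In the notation of~\cite{IK} this reads $u^* g = \lambda^2 h^{(0,2)}$. Equivalently, the transpose of $\lambda^{-1} du_x$ is an isometric embedding, that is, the $a_i / \lambda$ are orthonormal at $x$. Where $du$ has rank $k$, we orient $K = \ker du$ so that $\vol_K \wedge u^* \vol_L$ is positive. (If $n = k$, then $\vol_K$ is a sign.)

\begin{thm}[{\cite[Theorem 4.9, Propositions 4.17 and 4.18]{IK}}] \label{thm:sub}
We have $\alpha \wedge u^* \vol_L \leq \lambda^k \vol_M$, with equality wherever $du = 0$. At a point $x \in M^0$, and for any choice of the coframe, the following are equivalent:
\begin{enumerate}[(i)]
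\item $\alpha \wedge u^* \vol_L = \lambda^k \vol_M$,
\item for $i = 1, \ldots, k$,
\begin{equation} \label{eq:CR-sub}
\star (\lambda^{k-2} a_i) = (-1)^{n-k+i-1} \, \alpha \wedge a_1 \wedge \cdots \wedge \widehat{a_i} \wedge \cdots \wedge a_k,
\end{equation}
\item $u$ is horizontally conformal at $x$, and the tangent space $\ker du_x$ of the fibre is calibrated by $\alpha$.
\end{enumerate}
\end{thm}
\begin{proof}
Define an alternating form $\phi$ on $W = T_x^* M$ by
$$ \phi (w_1, \ldots, w_k) \, \vol_M = \alpha \wedge w_1 \wedge \cdots \wedge w_k. $$
Suppose the $w_i$ are orthonormal, and orient their common kernel $K$ by $\vol_K \wedge w_1 \wedge \cdots \wedge w_k = \vol_M$. Then $\alpha|_K = \phi (w_1, \ldots, w_k) \vol_K$. Hence $\phi$ is a calibration, and $\phi (w_1, \ldots, w_k) = 1$ exactly when $\alpha$ calibrates $K$.

Now apply Lemma~\ref{lemma:key} to $\phi$ and the $a_i$. The inequality and conditions (i) and (iii) are those of the lemma. So is (ii), because wedging~\eqref{eq:CR-sub} on the left with an arbitrary $w \in W$ turns its two sides into
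$$ \lambda^{k-2} \langle a_i, w \rangle \, \vol_M \qquad \text{and} \qquad \phi (a_1, \ldots, a_{i-1}, w, a_{i+1}, \ldots, a_k) \, \vol_M, $$
and an $(n-1)$-form is determined by these products.
\end{proof}

\begin{defn}
The map $u$ is a \textbf{Smith submersion} if $\alpha \wedge u^* \vol_L = \lambda^k \vol_M$ on all of $M$.
\end{defn}

This equation is preserved by horizontally conformal changes of $h$, since multiplying $h$ by $f^2$ on $(\ker du)^{\perp}$ over $M^0$ divides $\lambda$ by $f$ and multiplies $\vol_M$ by $f^k$.

\begin{cor}[{\cite[Theorem 4.14]{IK}}] \label{cor:sub-energy}
Let $M$ be compact and $d\alpha = 0$. Then $E_k (u) \geq ([\alpha] \cup u^* [\vol_L]) \cdot [M]$, with equality exactly for Smith submersions. These therefore minimize $E_k$ in their homotopy class, and for $k \geq 2$ are critical points of $E_k$.
\end{cor}
\begin{proof}
Integrate the inequality of Theorem~\ref{thm:sub}. The lower bound is a homotopy invariant of $u$.
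\end{proof}

\subsection{Smith submersions are $k$-harmonic}

\begin{thm}[{\cite[Theorem 4.20]{IK}}] \label{thm:sub-harmonic}
If $d\alpha = 0$, then every Smith submersion satisfies $\tau_k (u) = 0$.
\end{thm}
\begin{proof}
Fix $x \in M$ and choose the coframe with $\nabla \theta_j = 0$ at $u(x)$, so that $da_j = u^* d\theta_j = 0$ at $x$. Equation~\eqref{eq:CR-sub} holds on a whole neighbourhood of $x$, since both sides vanish where $du = 0$. Every factor on its right side has zero exterior derivative at $x$. By~\eqref{eq:tension}, $\theta_i (\tau_k (u)) = 0$ at $x$ for all $i$.
\end{proof}

\section{Discussion} \label{sec:discussion}

The proof is now complete. We close by comparing it with the known arguments and recording two extensions.

\subsection{Comparison with earlier proofs} \label{sec:comparison}

Corollaries~\ref{cor:imm-energy} and~\ref{cor:sub-energy} and the two invariance statements are deduced just as in~\cite{IK}. The savings are in the pointwise theorems and in the equation $\tau_k (u) = 0$, to which we know three other routes.

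\textbf{The tensor computation.} The first order equations of~\cite{IK} are
$$ P_{\alpha} \circ \Lambda^{k-1} (du) \circ \star_L = (-1)^{k-1} \lambda^{k-2} du, \qquad \star_L \Lambda^{k-1} (du) (\cdot \hk \star \alpha) = (-1)^{k-1} \lambda^{k-2} du, $$
where $P_{\alpha}$ is $\alpha$ with its last index raised. Evaluate the first on $e_i$ and pair with $w$, or evaluate the second on $w$ and apply $\theta_i$. In both cases the result is $(-1)^{k-1}$ times Lemma~\ref{lemma:key}(ii), so these are our equations~\eqref{eq:CR-imm} and~\eqref{eq:CR-sub}.

The proofs of Theorems 4.9 and 4.20 in~\cite{IK} draw on twelve auxiliary statements, numbered 1.1, 2.2, 2.3, 2.6, 4.5, 4.7, 4.8, 4.11, 4.12, 4.16, 4.17 and 4.19 there. They include Hadamard's inequality with its equality case, the first cousin principle, the vertical and horizontal bigrading of forms, an identity for $P_{\alpha} P_{\alpha}^{\top}$, and a divergence computation in normal coordinates. Lemma~\ref{lemma:key} and the product rule replace all twelve, and points where $0 < \operatorname{rank} du < k$ need no separate treatment. For immersions, Cartan's formula replaces the index computation. The vanishing of $u^* \nabla_V \alpha$, which is~\cite[Lemma 3.8]{IK}, becomes the vanishing of a derivative at a maximum.

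\textbf{The variational argument.} One can localize the energy inequality, as is done for immersions in~\cite{HPP, IP}, and the same can be done for submersions. This is quick to describe, but it rests on several steps beyond the pointwise theorem. One realizes each compactly supported section along $u$ by a variation. One shows by the homotopy formula and Stokes' theorem that the lower bound does not change. One then needs the first variation formula for $E_k$, with its integration by parts, and the fundamental lemma of the calculus of variations. Our proofs of Theorems~\ref{thm:imm-harmonic} and~\ref{thm:sub-harmonic} involve no second map and no integral. Nor is the work moved elsewhere: the equation we differentiate is the intermediate step in our proof of the equality case, which belongs to the theorem on either route.

\textbf{Minimal fibres.} By Harvey--Lawson~\cite{HL}, a submanifold calibrated by a closed form is minimal. By Baird--Gudmundsson~\cite{BG}, a horizontally conformal submersion onto a $k$-manifold is $k$-harmonic exactly when its fibres are minimal. Together with Theorem~\ref{thm:sub} and continuity at the critical set, these imply Theorem~\ref{thm:sub-harmonic}. That route places the work in two further theorems, and passes through the mean curvature of the fibres, which we never compute.

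\subsection{Two extensions} \label{sec:extensions}

Since $\star_L \theta_i = (-1)^{i-1} \theta_1 \wedge \cdots \wedge \widehat{\theta_i} \wedge \cdots \wedge \theta_k$, equation~\eqref{eq:CR-sub} can be written without a coframe as
\begin{equation} \label{eq:CR-sub-invariant}
\star (\lambda^{k-2} u^* \theta) = (-1)^{n-k} \, \alpha \wedge u^* (\star_L \theta) \qquad \text{for all $\theta \in \Omega^1 (L)$}.
\end{equation}

\textbf{Calibrations that are not closed.} If the term containing $d\alpha$ is kept, the proofs of Theorems~\ref{thm:imm-harmonic} and~\ref{thm:sub-harmonic} compute the $k$-tension of any Smith immersion or submersion, respectively:
$$ c_k \, h (\tau_k (u), V) \, \vol_L = - u^* (V \hk d\alpha), \qquad c_k \, \theta (\tau_k (u)) \, \vol_M = (-1)^{n-k} \, d\alpha \wedge u^* (\star_L \theta). $$
In particular, a Smith submersion is $k$-harmonic if and only if, on $M^0$, the form $d\alpha$ vanishes whenever $n-k$ of its arguments are tangent to a fibre. This should be compared with Rummler's criterion~\cite{Rummler} for the leaves of a foliation to be minimal.

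\textbf{Maps of class $C^1$.} The variational argument applies to $C^1$ maps~\cite[Section 2.4]{Il}, and so does ours. For such a map, the weak $k$-harmonic map equation says that
\begin{equation} \label{eq:weak}
\Div (\lambda^{k-2} u^* \theta) = \lambda^{k-2} \tr (u^* \nabla \theta)
\end{equation}
as distributions, for every smooth $1$-form $\theta$ on the target. Theorems~\ref{thm:imm} and~\ref{thm:sub} are pointwise, so they still apply. Moreover $d u^* = u^* d$ holds distributionally, by local $C^1$ approximation of $u$.

Let $d\alpha = 0$. For a Smith submersion, applying $d$ to~\eqref{eq:CR-sub-invariant} shows that the left side of~\eqref{eq:weak} is $\lambda^k (\Div \theta) \circ u$. This equals the right side because $\langle a_i, a_j \rangle = \lambda^2 \delta_{ij}$. For a Smith immersion and $\theta = V^{\flat}$, applying $d$ to~\eqref{eq:CR-imm} shows that the left side is
$$ (\mathcal L_V \alpha) (a_1, \ldots, a_k) = (\nabla_V \alpha) (a_1, \ldots, a_k) + \sum_i \alpha (a_1, \ldots, a_{i-1}, \nabla_{a_i} V, a_{i+1}, \ldots, a_k). $$
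The first term vanishes as in the proof of Theorem~\ref{thm:imm-harmonic}, and the sum is the right side of~\eqref{eq:weak} by Lemma~\ref{lemma:key}(ii).

\addcontentsline{toc}{section}{References}

\begin{thebibliography}{KMS}

\bibitem[BG]{BG} P. Baird and S. Gudmundsson, \emph{$p$-harmonic maps and minimal submanifolds}, Math. Ann. \textbf{294} (1992), 611--624.

\bibitem[CKM]{CKM} D. R. Cheng, S. Karigiannis, and J. Madnick, \emph{Bubble tree convergence of conformally cross product preserving maps}, arXiv:1909.03512.

\bibitem[HL]{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem[Hat]{Hattori} K. Hattori, \emph{Smooth maps minimizing the energy and the calibrated geometry}, arXiv:2304.02788.

\bibitem[HPP]{HPP} S. Heikkil\"a, P. Pankka, and E. Prywes, \emph{Quasiregular curves of small distortion in product manifolds}, arXiv:2106.11871.

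\bibitem[IP]{IP} T. Ikonen and J. Pim, \emph{A rescaling principle for quasiregular curves with applications to hyperbolicity}, arXiv:2607.09353.

\bibitem[Ili]{Il} A. Iliashenko, \emph{Branch obstructions for area-minimizing currents and flat critical points of weakly-conformal maps}, arXiv:2611.12461.

\bibitem[IK]{IK} A. Iliashenko and S. Karigiannis, \emph{A special class of $k$-harmonic maps inducing calibrated fibrations}, arXiv:2311.14074.

\bibitem[IM]{IM} T. Iwaniec and G. Martin, \emph{Geometric function theory and non-linear analysis}, Oxford University Press, 2001.

\bibitem[KMS]{KMS} R. Kupferman, C. Maor, and A. Shachar, \emph{Reshetnyak rigidity for Riemannian manifolds}, arXiv:1701.08892.

\bibitem[KS]{KS} R. Kupferman and A. Shachar, \emph{A geometric perspective on the Piola identity in Riemannian settings}, arXiv:1805.12365.

\bibitem[Lic]{Lich} A. Lichnerowicz, \emph{Applications harmoniques et vari\'et\'es k\"ahleriennes}, Symposia Mathematica, Vol. III, Academic Press, 1970, 341--402.

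\bibitem[Res]{Resh} Yu. G. Reshetnyak, \emph{Space mappings with bounded distortion}, Translations of Mathematical Monographs \textbf{73}, American Mathematical Society, 1989.

\bibitem[Rum]{Rummler} H. Rummler, \emph{Quelques notions simples en g\'eom\'etrie riemannienne et leurs applications aux feuilletages compacts}, Comment. Math. Helv. \textbf{54} (1979), 224--239.

\bibitem[Smi]{Smith} A. M. Smith, \emph{A theory of multiholomorphic maps}, arXiv:1112.1471.

\end{thebibliography}

\end{document}
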